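\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[small,sc]{caption}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{restate}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Constant time $k$-independence from shifts and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christiani and Pagh showed that a $k$-independent sequence over a finite field $\F$ can be generated in constant time per value, with period $|\F|\poly\log k$, space $k\poly\log k$ and no probability of failure.
Their proof rests on explicit lossless expanders.
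We give a short proof that quotes no theorem about expanders and uses neither the probabilistic method nor a search for a gadget.
It repeats a single step, which places a low degree polynomial at each vertex of a graph and outputs a sum of two evaluations for each edge.
The graph is given by a one-line formula, and its expansion follows from one Fourier identity.
The only nontrivial result we import is textbook multipoint evaluation of polynomials.
\end{abstract}

\section{Introduction}
A sequence of random values is $k$-independent if any $k$ of them look fully random.
A $k$-generator stores a short seed and returns such a sequence one value at a time.
The classical example evaluates a random polynomial of degree below $k$ at successive points of a finite field, which takes $\poly\log k$ time per value when the points are processed in batches.
Christiani and Pagh~\cite{cp} removed the dependence on $k$ from the time per value while keeping the space within a factor $\poly\log k$ of optimal.
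This paper presents a simpler proof of their main theorem.

\paragraph{Significance.}
Many analyses of randomized algorithms look at only $k$ random values at a time.
If the algorithm consumes its values in order, the theorem lets it run on a short seed with a constant factor slowdown.
Nothing comparable holds for random access, where constant evaluation time forces space polynomial in the length of the sequence~\cite{siegel}.
The theorem is thus a basic fact about limited independence, and it is desirable to have a proof that can be read in full in a few pages.

\paragraph{Methods.}
We keep the plan of~\cite{cp}.
It starts from the polynomial generator and stretches the output $O(\log\log k)$ times.
Each stretch takes linear time and loses a constant factor in independence, and together they produce enough values to pay for the polynomial evaluation.
The difficulty lies in the stretching step, for which~\cite{cp} uses unbalanced unique neighbor expanders.

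We do without unique neighbors.
Take a $4\ell$-regular bipartite graph, for a constant $\ell$, and read the input as one polynomial with $\ell$ coefficients per vertex.
Each edge outputs the sum of its two endpoint polynomials, evaluated at the label of the edge.
This gives twice as many outputs as inputs.
By interpolation, a vertex randomizes any $\ell$ of its edges, so all we need is that small subgraphs have a vertex of degree at most $\ell$.
We prove this directly for a graph on pairs of byte strings, in which a shifted multiple of one string is added to the other.

\paragraph{Relation to the literature.}
The proof in~\cite{cp} takes its graphs from the lossless expanders of Capalbo et al.~\cite{crvw}, through an equivalence of Ta-Shma et al.~\cite{tuz}, and obtains independence from a lemma of Siegel~\cite{siegel}.
Simpler lossless expanders have since been found~\cite{crt,golowich}.
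The shortest earlier route to the theorem that we know substitutes the unique neighbor expanders of Kopparty, Ron-Zewi and Saraf~\cite{krs}, which build on Alon and Capalbo~\cite{ac}.
That route needs an explicit spectral expander, a constant size unique neighbor expander obtained by the probabilistic method and exhaustive search, the routed product of the two, and then Siegel's lemma.
Related work on fast hash functions has a probability of failure~\cite{cpt} or treats constant $k$~\cite{bir}.

Our ingredients have well-known ancestors.
The stretching step is the transposed parity check matrix of a Tanner code~\cite{tanner} with Reed--Solomon local checks.
Lemma~\ref{lem:light} is the distance argument of Sipser and Spielman~\cite{ss}, which also drives~\cite{krs}, and the induction in Lemma~\ref{lem:double} adapts Siegel's peeling argument.
Cascades of sparse maps of geometrically changing size go back at least to Spielman's codes~\cite{spielman}.

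The graph is a characteristic two relative of the expanders of Margulis~\cite{margulis} and Gabber and Galil~\cite{gg}, which Jimbo and Maruoka~\cite{jm} analyzed with the discrete Fourier transform.
Sorting pairs of frequencies by which member is longer is the valuation argument that Shalom~\cite{shalom} used for polynomial rings; see also Kassabov~\cite{kassabov}.
We claim no novelty for the fact that graphs of this kind expand.
The point of our variant is the brevity of its analysis.
Over the integers, even Lee's streamlined proof~\cite{lee} passes through the continuous torus and Cheeger's inequality, and the resulting gap has to be amplified.
Byte strings have no carries, and one exact identity gives the strong bound that we need.

\subsection{Our contribution}
We prove the following form of~\cite[Theorem 1]{cp}.
The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
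Fix an integer $\gamma\geq 3$.
There is a data structure that, given a finite field $\F$ with constant time arithmetic and any $2\leq k\leq|\F|$, is an explicit constant time $k$-generator with range $\F$ and period at least $|\F|\log^{\gamma}k$.
Its seed length, space usage and initialization time are $k\poly\log k$.
All implied constants depend only on $\gamma$.
\end{theorem}

This covers the range $k\leq|\F|/\poly\log|\F|$ of the original statement, since a $2$-generator is also a $1$-generator.
Table~\ref{tab:compare} lists what each proof depends on.

\begin{table}[htpb]
\centering
\small
\begin{tabular}{llll}
\toprule
{\bf Proof} & {\bf Large graph} & {\bf Inner gadget} & {\bf Independence from}\\
\midrule
\cite{cp} & Lossless expander, cited & Inside the cited result & Unique neighbors\\
\cite{cp} with \cite{krs} & Spectral expander, cited & Random graph, by search & Unique neighbors\\
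This paper & Formula~\eqref{eq:edge}, analyzed here & A polynomial & Interpolation\\
\bottomrule
\end{tabular}
\caption{Three routes to Theorem~\ref{thm:main}. Each starts from multipoint evaluation and stretches its output $O(\log\log k)$ times.}
\label{tab:compare}
\end{table}

\paragraph{Overview of paper.}
Section~\ref{sec:prelim} fixes the model and recalls two facts about polynomials.
Section~\ref{sec:graph} defines and analyzes the graph.
Section~\ref{sec:generator} builds the generator and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base two and rounded up.
Our definitions follow~\cite{cp}.

\begin{definition}
A sequence of random elements of $\F$ is \emph{$k$-independent} if any $k$ or fewer of its entries are independent and uniform on $\F$.
\end{definition}

\begin{definition}
An \emph{explicit constant time $k$-generator} with range $\F$ and period $n$ is a deterministic data structure that is initialized in time $\poly k$ from a seed of independent uniform elements of $\F$.
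It then answers each call to \texttt{emit()} in worst case time $O(1)$, and its first $n$ answers form a $k$-independent sequence.
\end{definition}

\paragraph{Model of computation.}
We work on a word RAM with words of $\Theta(\log|\F|)$ bits, on which $+$, $-$ and $\times$ in $\F$ take constant time.
Field elements are represented by the integers $0,\dots,|\F|-1$, so they can be listed in a fixed order.
Space is counted in words and seed length in field elements.

\paragraph{Polynomials.}
The first fact is the classical source of limited independence.

\begin{lemma}[Joffe~\cite{joffe}]\label{lem:interp}
The values at distinct points of $\F$ of a uniformly random polynomial of degree below $j$ form a $j$-independent sequence.
\end{lemma}
\begin{proof}
Evaluation at $i\leq j$ distinct points is a linear map $\F^j\to\F^i$, and it is onto by Lagrange interpolation.
\end{proof}

\paragraph{Multipoint evaluation.}
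The second fact is the one result that we quote without proof.

\begin{lemma}[{von zur Gathen and Gerhard~\cite[Theorem 8.23 and Corollary 10.8]{vzgg}}]\label{lem:multi}
If $m$ is a power of two, a polynomial over $\F$ of degree below $m$ can be evaluated at any $m$ points in time, and hence space, $O(m\log^2m\log\log m)=O(m\log^3m)$.
\end{lemma}

\section{Expander graphs from shifts}\label{sec:graph}
Let $\B$ be the field with $q=256$ elements.
It serves only to name vertices and edges, and is unrelated to $\F$.
Fix the constants $d=q^4$ and $\ell=d/4$.
For an integer $r\geq1$ let $V=\B^r\times\B^r$ and $N=|V|=q^{2r}$.
For $a,b\in\B$ and $z\in\B^r$ write
\[
s_{a,b}(z)=(az_2,\dots,az_r,b).
\]
The bipartite multigraph $\Gamma$ has a copy of $V$ on each side.
For every $(x,y)\in V$ and every \emph{label} $(a,b,a',b')\in\B^4$ it has an edge with that label joining
\begin{equation}\label{eq:edge}
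\bigl(x+s_{a,b}(y),\;y\bigr)\text{ on the left}\qquad\text{to}\qquad\bigl(x,\;y+s_{a',b'}(x)\bigr)\text{ on the right.}
\end{equation}
For a fixed label, both expressions are permutations of $V$.
So each vertex meets exactly one edge of each of the $d$ labels, and $\Gamma$ has $dN$ edges.

\begin{lemma}\label{lem:mix}
The number of edges between a set $S$ of left vertices and a set $T$ of right vertices is at most
$d\bigl(|S||T|/N+\tfrac18\sqrt{|S||T|}\bigr)$.
\end{lemma}
\begin{proof}
Let $f$ and $g$ be the indicator functions of $S$ and $T$, and put
\[
u(x,y)=\avg_{a,b\in\B}f\bigl(x+s_{a,b}(y),y\bigr),\qquad
v(x,y)=\avg_{a,b\in\B}g\bigl(x,y+s_{a,b}(x)\bigr).
\]
By~\eqref{eq:edge} the number of edges is $d\langle u,v\rangle$, for the standard inner product on $\mathbb{R}^V$.
Since $u$ is an average of rearrangements of $f$, we have $\|u\|^2\leq|S|$, and likewise $\|v\|^2\leq|T|$.

Fix a nontrivial additive character $\psi\colon\B\to\{\pm1\}$.
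The functions $N^{-1/2}\psi(\xi\cdot x+\eta\cdot y)$, for $(\xi,\eta)\in V$, are an orthonormal basis of $\mathbb{R}^V$.
We denote coefficients in this basis by a hat.
With $\sigma\xi=(0,\xi_1,\dots,\xi_{r-1})$ we have $\xi\cdot s_{a,b}(y)=a(\sigma\xi)\cdot y+b\xi_r$.
The substitution $x\mapsto x+s_{a,b}(y)$, which is its own inverse, therefore gives
\begin{equation}\label{eq:fourier}
\hat u(\xi,\eta)=\avg_{b\in\B}\psi(b\xi_r)\cdot\avg_{a\in\B}\hat f(\xi,\eta+a\,\sigma\xi).
\end{equation}

Let $\len\xi$ be the position of the last nonzero coordinate of $\xi$, with $\len0=0$.
Every frequency other than $(0,0)$ lies in at least one of
\[
A=\{(\xi,\eta):\xi\neq0,\ \len\eta\leq\len\xi\},\qquad
A'=\{(\xi,\eta):\eta\neq0,\ \len\xi\leq\len\eta\}.
\]
We claim that $A$ carries at most a $1/q$ fraction of $\sum\hat u^2=\|u\|^2$.
Fix $\xi\neq0$ and let $j=\len\xi$.
If $j=r$, the first factor in~\eqref{eq:fourier} is zero, so $\hat u(\xi,\cdot)=0$.
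If $j<r$, then $\hat u(\xi,\cdot)$ is constant on each line $\{\eta+a\,\sigma\xi:a\in\B\}$, and these lines partition $\B^r$.
Coordinate $j+1$ of $\sigma\xi$ is $\xi_j\neq0$, so each line has $q$ points and coordinate $j+1$ vanishes at exactly one of them.
Only that point can have length at most $j$.
Summing over lines and over $\xi$ proves the claim.

Thus $\sum_A\hat u^2\leq|S|/q$, and by symmetry $\sum_{A'}\hat v^2\leq|T|/q$.
Also $\hat u(0,0)=|S|/\sqrt N$ and $\hat v(0,0)=|T|/\sqrt N$.
Applying Cauchy--Schwarz on $A$ and on $A'$ gives
\[
\langle u,v\rangle\leq\frac{|S||T|}{N}+\sum_A|\hat u\hat v|+\sum_{A'}|\hat u\hat v|
\leq\frac{|S||T|}{N}+2\sqrt{\frac{|S||T|}{q}},
\]
and $2/\sqrt q=1/8$.
\end{proof}

The generator uses only the following consequence.

\begin{lemma}\label{lem:light}
For every nonempty set $E$ of at most $N$ edges of $\Gamma$, some vertex meets at least one and at most $\ell$ edges of $E$.
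\end{lemma}
\begin{proof}
Suppose not.
Let $S$ and $T$ be the sets of left and right endpoints of $E$, and let $p=\max(|S|,|T|)$.
Then $|E|>\ell p$, so $p<N/\ell\leq N/8$.
Now Lemma~\ref{lem:mix} gives $|E|\leq d(p/8+p/8)=\ell p$, a contradiction.
\end{proof}

\section{Explicit constant time generators}\label{sec:generator}
We first use $\Gamma$ to double the length of a sequence, and then apply this step repeatedly to the values of a random polynomial.

\paragraph{From expansion to independence.}
Let $m=2\ell N$ and suppose that $|\F|\geq m$.
Since $m\geq d$, we can identify the $d$ labels with distinct elements of $\F$.
Read a block of $m$ field elements as the coefficients of $2N$ polynomials of degree below $\ell$, one polynomial $h_w$ for each vertex $w$ of $\Gamma$.
For each edge, in a fixed order, output
\begin{equation}\label{eq:double}
h_w(\alpha)+h_{w'}(\alpha),
\end{equation}
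where $w$ and $w'$ are the endpoints of the edge and $\alpha$ is its label.
This produces $dN=2m$ values.
Given a table of the edges it takes time $O(m)$, because $\ell$ is a constant.
If the length of a sequence $Y$ is a multiple of $m$, let $\Delta(Y)$ be the result of applying this map to each consecutive block of $Y$.

\begin{lemma}\label{lem:double}
If $j\leq N$ and $Y$ is $2\ell j$-independent, then $\Delta(Y)$ is $j$-independent.
\end{lemma}
\begin{proof}
The positions of $\Delta(Y)$ are the edges of a disjoint union of copies of $\Gamma$, one copy per block.
We show by induction on $|E|\leq j$ that the values on a set $E$ of edges are independent and uniform.
The empty set is trivial, so let $E$ be nonempty.
The polynomials at the endpoints of $E$ involve at most $2\ell j$ entries of $Y$, so they are independent and uniform.

Apply Lemma~\ref{lem:light} in a copy of $\Gamma$ that contains an edge of $E$.
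It gives a vertex $w$ such that the set $E_w$ of edges of $E$ at $w$ has between $1$ and $\ell$ elements.
Condition on the polynomials at all other endpoints of $E$.
This fixes the values on $E\setminus E_w$.
The values on $E_w$ become fixed constants plus the values of $h_w$ at $|E_w|\leq\ell$ distinct labels, so they are independent and uniform by Lemma~\ref{lem:interp}.
Hence the vector of values on $E_w$ is uniform and independent of the values on $E\setminus E_w$, and the induction hypothesis applies to the latter.
\end{proof}

It remains to choose the number of doublings and to count operations.

\begin{restate}[Repeated]
Fix an integer $\gamma\geq 3$.
There is a data structure that, given a finite field $\F$ with constant time arithmetic and any $2\leq k\leq|\F|$, is an explicit constant time $k$-generator with range $\F$ and period at least $|\F|\log^{\gamma}k$.
Its seed length, space usage and initialization time are $k\poly\log k$.
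All implied constants depend only on $\gamma$.
\end{restate}
\begin{proof}
Let $t$ be the least integer with $2^t\geq2\log^\gamma k$, and let $N$ be the least power of $q^2$ with $N\geq(2\ell)^tk$.
Put $m=2\ell N$ and $M=2^tm$.
Since $2\ell=2^{31}$, the number $m$ is a power of two, and
\[
M=O(2^{32t}k)=O(k\log^{32\gamma}k),\qquad \log m=O(\log k).
\]
If $|\F|<m$, then $M\geq|\F|\log^\gamma k$, and it suffices to store a seed of length $M$ and emit its entries in order.
So assume $|\F|\geq m$.

\emph{The sequence.}
The seed is a uniformly random polynomial of degree below $m$.
Let $Y_0$ list its values at the first $m\lfloor|\F|/m\rfloor\geq|\F|/2$ elements of $\F$, and let $Y_i=\Delta(Y_{i-1})$ for $i=1,\dots,t$.
The generator emits $Y_t$, whose length is at least $2^t|\F|/2\geq|\F|\log^\gamma k$.
By Lemma~\ref{lem:interp}, $Y_0$ is $(2\ell)^tk$-independent.
Since $(2\ell)^tk\leq N$, Lemma~\ref{lem:double} shows inductively that $Y_i$ is $(2\ell)^{t-i}k$-independent.
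In particular $Y_t$ is $k$-independent.

\emph{The cost.}
One block of $m$ entries of $Y_0$ determines $2^i$ consecutive blocks of $Y_i$, and hence a batch of $M$ consecutive entries of $Y_t$.
By Lemma~\ref{lem:multi} and $2^t\geq\log^3k$, a batch can be computed in time and space
\[
O(m\log^3m)+\sum_{i=1}^tO(2^im)=O(M).
\]
Initialization reads the seed, tabulates the $2m$ edges of $\Gamma$ from~\eqref{eq:edge} in $O(r)=O(\log m)$ time each, and computes the first batch.
This takes time $O(M)$.
From then on we keep two buffers of size $M$.
Each call to \texttt{emit()} returns the next entry of one buffer and runs a constant number of steps of the computation that fills the other.
For a large enough constant, the next batch is ready when the current one runs out.
So every call takes worst case time $O(1)$, and the space usage is $O(M)$.
\end{proof}

The constants were chosen to keep the proof short.
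With degree $2^{32}$ and, for $\gamma=3$, space $O(k\log^{96}k)$, the construction is of theoretical interest only, and the randomized generators of~\cite{cp} remain the ones to implement.
Note also that~\eqref{eq:double} multiplies by field constants.
The theorem allows this, but the stretching step of~\cite{cp} only adds, and so applies to any abelian group.

\end{document}
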